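\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\epsilon}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\nR}[1]{[\![#1]\!]}

\title{Sharp hydrostatic limits of the 3D stochastic Navier--Stokes equations under location uncertainty, for vertical noises of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

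\begin{document}
\maketitle

\begin{abstract}
We study the limit of small aspect ratio $\e$ for the Navier--Stokes equations under location uncertainty, when the noise in the vertical momentum equation is amplified by a factor $\alpha$. For a filtered noise, Debussche, Mémin and Moneyron bounded the squared distance to their weakly hydrostatic primitive equations by $\e^2(1+\alpha^2)$, and left the regime $\alpha\gtrsim\e^{-1}$ open. In a horizontally periodic layer, we lower this bound to $\e^4$, which is optimal, and we identify the limit in all three regimes. If $\alpha\e\to0$, the limit is strongly hydrostatic, with or without filter. If $\alpha\e$ has a positive limit, an eddy viscosity survives in the hydrostatic balance. If $\alpha\e\to\infty$ and the noise is non-degenerate, the vertical velocity vanishes and the limit is a stack of two-dimensional flows coupled by vertical viscosity.
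\end{abstract}

\section{Introduction}

Large-scale ocean models replace the vertical momentum equation by the hydrostatic balance. The resulting primitive equations are globally well-posed \cite{CT}, and they arise from the anisotropic Navier--Stokes equations as the aspect ratio $\e$ tends to zero. Weak convergence is due to Azérad and Guillén \cite{AG}, and strong convergence with error $O(\e)$ to Li and Titi \cite{LT}. See \cite{PZ} for the coupling with temperature, and \cite{FGHHKW} for the three limits produced by different scalings of the vertical viscosity.

The location uncertainty (LU) formalism \cite{Mem,DHM} represents unresolved motions by a transport noise and an associated diffusion. Primitive equations with transport noise are globally well-posed when the horizontal noise does not depend on depth \cite{AHHS}. Debussche, Mémin and Moneyron \cite{DMM25} kept the noise terms in the vertical balance and proved well-posedness of a filtered version of this \emph{weakly hydrostatic} model.

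The same authors studied the limit $\e\to0$ in \cite{DMM26}, with a vertical noise coefficient $\alpha$ (their $\alpha_\sigma$). Their Theorems 1 and 2 bound the squared distance between the filtered Navier--Stokes system and the weakly hydrostatic model by $\e^2(1+\alpha^2)$. Without the filter, or for the strongly hydrostatic model, their bound is $\e^2(1+\alpha^4)$. They describe $\e^{-1/2}\lesssim\alpha\ll\e^{-1}$ as a grey zone in which only the weakly hydrostatic model is justified, and they ask for an approximation when $\alpha\sim\e^{-\gamma}$ with $\gamma\ge1$. We know of no later progress on these questions.

We obtain the following squared errors in the energy norm, uniformly for bounded $\alpha\e$.
\begin{center}
\begin{tabular}{l|c|c|c}
model & \cite{DMM26} & $H^1$ data & $H^2$ data (optimal)\\\hline
strongly hydrostatic & $\e^2(1+\alpha^4)$ & $\e^2(1+\alpha^2)$ & $\e^4(1+\alpha^4)$\\
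eddy-viscous & & $\e^2(1+\alpha)$ & $\e^4(1+\alpha^2)$\\
weakly hydrostatic & $\e^2(1+\alpha^2)$ & $\e^2$ & $\e^4$
\end{tabular}
\end{center}
The bounds for $H^1$ data hold in probability. Those for $H^2$ data also hold in expectation up to a stopping time, as in \cite{DMM26}. The first line needs no filter, so the grey zone is still hydrostatic, although the weakly hydrostatic model is more accurate there. The transition occurs at $\gamma=1$, where the limit is the eddy-viscous model. For $\gamma>1$ the limit is a layerwise two-dimensional system. Its deterministic version is known as a low Froude number limit \cite{EM,Scr}; here it is produced by the noise.

We use the relative energy method of \cite{LT} and the modified Leray projector of \cite{DMM26}. The new ingredient is a stability estimate whose constants depend on neither $\e$ nor $\alpha$. The It\^o correction cancels only the solenoidal part of the LU diffusion. We keep the other part and show that it controls the large terms (Lemma \ref{lem:proj}(c)). For $\gamma>1$ the noise keeps exciting divergent motions, which we absorb in a finite-dimensional corrector of Ornstein--Uhlenbeck type.

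Our results have the following limits. The noise is bidimensional, as in \cite{DMM26}, and time-independent. We use the rigid lid of \cite{DMM26} but do not treat lateral walls. The case $\alpha\e\to\infty$ requires a non-degenerate noise. Without filter and for $\alpha\e\to\lambda\in(0,\infty)$, we assume ellipticity and obtain convergence only during the lifespan of the limit.

Sections \ref{sec:eq} and \ref{sec:abs} present the equations and the results. Section \ref{sec:pre} contains preliminary estimates and the well-posedness proofs. The theorems are proved in Sections \ref{sec:T1}--\ref{sec:T3}, and optimality in Section \ref{sec:opt}.

\section{Scaled Navier--Stokes equations and primitive equations in the LU formalism}\label{sec:eq}

Let $\mathcal S=\mathbb T^2\times(-1,1)$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathcal S)$, and $\Lambda=(1-\Delta_H)^{1/2}$.

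The noise is $\sum_k(\phi_k,0)\,d\beta_k$, where the $\beta_k$ are independent Brownian motions and $\phi_k:\mathbb T^2\to\mathbb R^2$. Its variance tensor is $a=\sum_k\phi_k\phi_k^{\rm T}$, and its It\^o--Stokes drift is $u_s=(v_s,0)$ with $v_s=\frac12\nabla_H\cdot a$. As in \cite{DMM26}, we assume
\begin{equation}\label{noise}
\nabla_H\cdot\phi_k=\nabla_H\cdot v_s=0,\qquad \sum_k\|\phi_k\|_{H^4}^2<\infty .
\end{equation}
In statements involving the regularity index $s=2$ below, $H^4$ is replaced by $H^5$.

Let $\cC$ be a bounded operator on $L^2(\mathcal S)$ commuting with horizontal translations. We assume that either $\cC=I$ (\emph{unfiltered case}) or $\Lambda^3\cC$ is bounded (\emph{filtered case}). Convolution with a kernel $K\in H^3$ is of the second kind. For $0<\e\le1$ and $\alpha\ge0$, set
\[
L_k=\phi_k\cdot\nabla_H=-L_k^*,\qquad M_k=\cC L_k,\qquad \mu_\e=\tfrac12\alpha^2\e^2,\qquad\kappa_\e=\alpha\e^2 .
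\]
The velocity $u=(v,w)$, the tracer $\theta$ and the semimartingale pressure $P$ satisfy $\nabla\cdot u=0$ and
\begin{gather}
dv+\Big[(u-u_s)\cdot\nabla v-\Delta v+\tfrac12\sum_kL_k^*L_kv\Big]dt+\sum_k(L_kv-\Delta\phi_k)\,d\beta_k+\nabla_HdP=0,\label{eqv}\\
d\theta+\Big[(u-u_s)\cdot\nabla\theta-\Delta\theta+\tfrac12\sum_kL_k^*L_k\theta\Big]dt+\sum_kL_k\theta\,d\beta_k=0.\label{eqt}
\end{gather}
The boundary conditions are $\partial_zv=0$ and $w=0$ at $z=\pm1$, $\partial_z\theta=0$ at $z=-1$, and $\partial_z\theta+\alpha_\theta\theta=0$ on $\Gamma_u=\{z=1\}$, with $\alpha_\theta\ge0$. The models differ in the vertical equation.

\paragraph{Scaled Navier--Stokes equations (SNS).} The vertical equation is
\[
\e^2\big(dw+[(u-u_s)\cdot\nabla w-\Delta w]dt\big)+\Big[g\theta+\mu_\e\sum_kM_k^*M_kw\Big]dt+\kappa_\e\sum_kM_kw\,d\beta_k+\partial_zdP=0 .
\]
These are the scaled systems of \cite[Section 3.2]{DMM26}, called (rSNS) there in the filtered case. The reference density has been absorbed in the pressure.

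\paragraph{Primitive equations (PE$_{\mu,\kappa}$).} For $\mu\ge0$ and $\kappa\in\mathbb R$, the vertical equation is
\[
\Big[g\theta+\mu\sum_kM_k^*M_kw\Big]dt+\kappa\sum_kM_kw\,d\beta_k+\partial_zdP=0 .
\]
The strongly hydrostatic model is (PE$_{0,0}$), and the weakly hydrostatic model of \cite{DMM26} is (PE$_{\mu_\e,\kappa_\e}$). We call (PE$_{\mu,0}$) the eddy-viscous model.

\paragraph{Layered equations (L).} The vertical equation is replaced by $w=0$. Thus $\nabla_H\cdot v=0$ at every depth, and the pressure may depend freely on $z$.

\section{Abstract formulation of the problem}\label{sec:abs}

\subsection{Function spaces}

Let $\bar v$ be the vertical average of $v$, and $\tilde v=v-\bar v$. Let $H_1$ and $H_1^\infty$ be the subspaces of $L^2(\mathcal S;\mathbb R^2)$ defined by $\nabla_H\cdot\bar v=0$ and by $\nabla_H\cdot v=0$, with orthogonal projectors $\bP$ and $\bP_H$. Pairs $y=(v,\theta)$ belong to $H=H_1\times L^2$ or to $V=H\cap H^1$. Let $A=-\Delta$ on $H$, whose domain $\mathcal D(A)$ consists of the $H^2$ pairs satisfying the boundary conditions. We use the norms
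\[
\|f\|_{(r)}=\|\Lambda^rf\|_{H^1},
\]
which are log-convex in $r$. In particular $\|f\|_{(r+1/2)}^2\le\|f\|_{(r)}\|f\|_{(r+1)}$.

For $v\in H_1$, put $w(v)=\int_z^1\nabla_H\cdot v\,dz'$ and $u(v)=(v,w(v))$. The adjoint of $w(\cdot)$ is $w^\dagger f=-\bP\nabla_H\int_{-1}^zf\,dz'$. We set $\cB v=w^\dagger\sum_kM_k^*M_kw(v)$.

The symbol $\lesssim$ hides constants independent of $\e$ and $\alpha$. We have
\begin{equation}\label{wb}
\|w(v)\|\lesssim\|\nabla_Hv\|,\quad\|w(v)\|_{(r)}\lesssim\|v\|_{(r+1)},\quad\|w^\dagger f\|\lesssim\|\Lambda f\|,\quad\|w^\dagger f\|_{H^1}\lesssim\|\Lambda^2f\|.
\end{equation}
Multiplication by $\phi_k$ is bounded on $H^j(\mathbb T^2)$ for $|j|\le4$. Hence, in the filtered case, $\sum_k\|M_kf\|^2\lesssim\|f\|^2$ and
\begin{equation}\label{filt}
\sum_k\|\Lambda^{j+1}M_kw(v)\|^2\lesssim\|\Lambda^jv\|^2\ \ (0\le j\le3),\qquad
\Big\|\Lambda^{j+3}\sum_kM_k^*M_kw(v)\Big\|\lesssim\|\Lambda^jv\|\ \ (j=0,1).
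\end{equation}

With the pressure eliminated, the momentum equation of (PE$_{\mu,\kappa}$) reads $dv+\mathfrak f\,dt+\sum_k\mathfrak g_k\,d\beta_k=0$, where
\begin{equation}\label{fg}
\begin{aligned}
\mathfrak f&=\bP\Big[(u-u_s)\cdot\nabla v-\Delta v+\tfrac12\sum_kL_k^*L_kv\Big]+g\,w^\dagger\theta+\mu\cB v,\\
\mathfrak g_k&=\bP L_kv-\Delta\phi_k+\kappa\,w^\dagger M_kw .
\end{aligned}
\end{equation}
For (L), replace $\bP$ by $\bP_H$ and delete the terms containing $w^\dagger$ or $\cB$.

\subsection{Modified Leray projector}

For triples $\Psi=(\Psi^H,\Psi^z,\Psi^\theta)\in L^2(\mathcal S;\mathbb R^4)$, define
\begin{gather*}
(\Psi,\Psi')_\e=(\Psi^H,\Psi'^H)+\e^2(\Psi^z,\Psi'^z)+(\Psi^\theta,\Psi'^\theta),\\
\mathfrak a_\e(\Psi,\Psi')=(\nabla\Psi,\nabla\Psi')_\e+\alpha_\theta(\Psi^\theta,\Psi'^\theta)_{L^2(\Gamma_u)},\qquad\|\Psi\|_{1,\e}^2=\|\Psi\|_\e^2+\mathfrak a_\e(\Psi,\Psi).
\end{gather*}
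Let $\HH$ be the space of triples with $\Psi^H\in H_1$ and $\Psi^z=w(\Psi^H)$, and $\VV=\HH\cap H^1$. Following \cite{DMM26}, $\bP_\e$ is the $(\cdot,\cdot)_\e$-orthogonal projector onto $\HH$. It commutes with $\nabla_H$, and the range of $\bQ_\e=I-\bP_\e$ consists of the fields $\nabla_\e q=(\nabla_Hq,\e^{-2}\partial_zq,0)$.

The form $\mathfrak a_\e$ defines a self-adjoint operator $\mathcal A$ on $\HH$. It acts as $-\Delta$ on the $H^2$ triples satisfying the boundary conditions. We set $\|\Psi\|_{2,\e}=\|(1+\mathcal A)\Psi\|_\e\ge\|\Lambda\Psi\|_{1,\e}$.

For $X=(v,w,\theta)$ and $\Psi$ in $\VV$, put $N_kX=(L_kv,\alpha M_kw,L_k\theta)$, $\Phi_k=(\Delta\phi_k,0,0)$ and
\[
\langle F(X),\Psi\rangle=\mathfrak a_\e(X,\Psi)+((u-u_s)\cdot\nabla X,\Psi)_\e+\tfrac12\sum_k(N_kX,N_k\Psi)_\e+g(\theta,\Psi^z).
\]

\begin{definition}
A martingale Leray--Hopf solution of {\rm(SNS)} from $X_0\in\HH$ is a stochastic basis carrying $(\beta_k)$, together with an adapted process $X\in C_w(\mathbb R_+;\HH)\cap L^2_{loc}(\mathbb R_+;\VV)$ with $X(0)=X_0$, such that
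\[
d(X,\Psi)_\e+\langle F(X),\Psi\rangle dt+\sum_k(N_kX-\Phi_k,\Psi)_\e\,d\beta_k=0\qquad(\Psi\in\VV),
\]
and almost surely, for all $t$,
\begin{equation}\label{EI}
\tfrac12\|X(t)\|_\e^2+\int_0^t\Big(\langle F(X),X\rangle-\tfrac12\sum_k\|\bP_\e N_kX-\Phi_k\|_\e^2\Big)+\sum_k\int_0^t(N_kX-\Phi_k,X)_\e\,d\beta_k\le\tfrac12\|X_0\|_\e^2 .
\end{equation}
\end{definition}

For regular solutions, \eqref{EI} is an equality by It\^o's formula. It is the energy inequality of \cite{DMM26}, with the tracer and the martingale created by the filter included.

\subsection{Main results}

Fix $T,L>0$. We write $\xi=\OP(r)$ if for each $\eta>0$ there is $C$ such that $\PP(\xi>Cr)\le\eta$, uniformly in the parameters and in the stochastic basis.

\begin{proposition}\label{prop:weak}
For every $X_0\in\HH$, {\rm(SNS)} has a martingale Leray--Hopf solution.
\end{proposition}

\begin{proposition}\label{prop:wp}
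Let $s\in\{0,1,2\}$ and $\Lambda^sy_0\in V$.
\begin{enumerate}
\item[(a)] Assume that the noise is filtered, or that $\mu=\kappa=0$. Then {\rm(PE$_{\mu,\kappa}$)} has a unique global solution with $\Lambda^sy\in C(\mathbb R_+;V)\cap L^2_{loc}(\mathbb R_+;\mathcal D(A))$. Uniformly for $\mu,|\kappa|,\|y_0\|_{H^1}\le L$,
\[
\mathcal N_s(T):=\sup_{[0,T]}\|y\|_{(s)}^2+\int_0^T\|\Lambda^sy\|_{H^2}^2=\OP\big(1+\|y_0\|_{(s)}^2\big).
\]
\item[(b)] The same holds for {\rm(L)} if $v_0\in H_1^\infty$.
\item[(c)] Assume $\cC=I$, $a\ge a_0I$ with $a_0>0$, $\mu>0$, $\kappa=0$ and $s=2$. Then {\rm(PE$_{\mu,0}$)} has a unique maximal solution with this regularity and $\|w\|_{(3)}\in L^2_{loc}$, on an interval $[0,\tau^*)$.
\end{enumerate}
\end{proposition}

Part (a) is essentially known \cite{AHHS,DMM25}. We prove it because we need the stated uniformity. Let $\tau_\delta$ be the first time at which $\mathcal N_s$ reaches $\delta$; in case (c), add $\int\|w\|_{(3)}^2$ to $\mathcal N_2$. As $\delta\to\infty$, $\PP(\tau_\delta\le T)\to0$ uniformly in case (a), and $\tau_\delta\uparrow\tau^*$ in case (c).

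In the theorems below, $X_\e=(v_\e,w_\e,\theta_\e)$ solves (SNS) from $(v_0,w(v_0),\theta_0)$, and the limit system is solved on the same stochastic basis. If $y=(v,\theta)$ solves (PE$_{\mu,\kappa}$) from $y_0=(v_0,\theta_0)$, we put $Y=(v,w(v),\theta)$ and
\[
\cE^j(t)=\sup_{[0,t)}\|X_\e-Y\|_{j,\e}^2+\int_0^t\|X_\e-Y\|_{j+1,\e}^2,\qquad
\rho_s=\e^s+|\mu-\mu_\e|+|\kappa-\kappa_\e|,
\]
where $\|\cdot\|_{0,\e}=\|\cdot\|_\e$.

\begin{theorem}\label{T1}
Let $\alpha\e,\mu,|\kappa|\le L$, and let $X_\e$ be any martingale Leray--Hopf solution.
\begin{enumerate}
\item[(i)] In case (a) of Proposition \ref{prop:wp} with $s=1$, and in case (c), there is $C_\delta$ independent of $\e$ and $\alpha$ such that
\[
\E\,\cE^0(T\wedge\tau_\delta)\le C_\delta\,\rho_2^2 .
\]
In case (a), $C_\delta$ is also independent of $\mu,\kappa$, and $\cE^0(T)=\OP(\rho_2^2)$.
\item[(ii)] In case (a) with $s=0$, $\cE^0(T)=\OP(\rho_2)$.
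\end{enumerate}
\end{theorem}

The table in the introduction follows by taking $(\mu,\kappa)=(0,0)$, $(\mu_\e,0)$ and $(\mu_\e,\kappa_\e)$. If $\alpha\e\to\lambda<\infty$, then $\kappa_\e\to0$, and the solutions converge to that of (PE$_{\lambda^2/2,0}$).

\begin{theorem}\label{T2}
Assume that the noise is filtered, that $\alpha\e,\mu,|\kappa|\le L$, and that $\Lambda^sy_0\in V$ with $s\in\{1,2\}$. Then {\rm(SNS)} has a unique maximal solution $X_\e\in C([0,\tau_\e);\VV)\cap L^2_{loc}([0,\tau_\e);\mathcal D(\mathcal A))$. There are a stopping time $\check\tau\le\tau_\e$ and a constant $C_\delta$ independent of $\e,\alpha,\mu,\kappa$ such that
\[
\E\,\cE^1(T\wedge\tau_\delta\wedge\check\tau)+\PP(\check\tau\le T\wedge\tau_\delta)\le C_\delta\,\rho_s^2 .
\]
In particular $\tau_\e\to\infty$ in probability as $\e\to0$ with $\alpha\e$ bounded.
\end{theorem}

For the weakly hydrostatic model and data in $\mathcal D(A)$, this replaces the bound $\e^2(1+\alpha^2)$ of \cite[Theorem 2]{DMM26} by $\e^2$. One more horizontal derivative gives $\e^4$.

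We call the noise \emph{non-degenerate} if $a\ge a_0I$ with $a_0>0$ in the unfiltered case, and if $\ker\cB=H_1^\infty$ in the filtered case. The latter holds when $a\ge a_0I$ and $\cC$ is injective, as for a horizontal Gaussian filter. Indeed, $\cB v=0$ then gives $L_kw(v)=0$ for all $k$, hence $a\nabla_Hw(v)=0$, and $w(v)$ has zero horizontal mean.

\begin{theorem}\label{T3}
Assume that the noise is non-degenerate and $y_0\in V$. Let $\e\to0$ and $\alpha\e\to\infty$, with no upper bound on $\alpha$. Let $X_\e$ be martingale Leray--Hopf solutions, let $(v,\theta)$ solve {\rm(L)} from $(\bP_Hv_0,\theta_0)$, and put $Y^0=(v,0,\theta)$. Then, for $0<t_0<T$,
\[
\sup_{[0,T]}\big(\|\bP_Hv_\e-v\|+\|\theta_\e-\theta\|\big)+\sup_{[t_0,T]}\|X_\e-Y^0\|_\e+\int_0^T\|X_\e-Y^0\|_{1,\e}^2\longrightarrow0
\]
in probability. If $\nabla_H\cdot v_0=0$, one may take $t_0=0$.
\end{theorem}

\begin{proposition}\label{prop:opt}
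There are a non-degenerate filtered noise and a smooth datum with the following properties. If $\e\to0$ and $\alpha\to\infty$ with $\alpha\e$ bounded, then for each of the three models in the table and each $t>0$,
\[
\liminf\rho_2^{-1}\|v_\e(t)-v(t)\|>0\quad\text{almost surely.}
\]
Moreover, $v_\e$ converges to the solution of {\rm(PE$_{0,0}$)} if and only if $\alpha\e\to0$.
\end{proposition}

\section{Preliminary estimates and well-posedness}\label{sec:pre}

\subsection{Three lemmas}

The first lemma is a variant of the stochastic Grönwall lemmas of \cite{GHZ,Sch}.

\begin{lemma}\label{lem:G}
Let $x,\mathsf D,\gamma,h\ge0$ be progressively measurable on $[0,\tau)$, with $x_0$ deterministic. Let $m$ be a continuous local martingale with $m_0=0$. Assume that the following integrals are finite and that
\[
x_t+\int_0^t\mathsf D\le x_0+\int_0^t(\gamma x+h)+m_t\qquad(t<\tau).
\]
Then $\mathcal X=\sup_{[0,\tau)}x+\int_0^\tau\mathsf D$ satisfies, for all $K,J,\eta>0$,
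\[
\PP(\mathcal X>\eta)\le\frac{2e^KJ}{\eta}+\PP\Big(\int_0^\tau\gamma>K\Big)+\PP\Big(x_0+\int_0^\tau h>J\Big).
\]
If the last two probabilities vanish and $d\langle m\rangle\le Kx(\mathsf D+h)dt$, then $\E\mathcal X\le C_KJ$.
\end{lemma}

\begin{proof}
Let $z_t$ be the right-hand side of the assumed inequality. Then $\mathcal X\le2\sup z$ and $dz\le(\gamma z+h)dt+dm$. Stop when $\int\gamma$ exceeds $K$ or $x_0+\int h$ exceeds $J$. Up to that time,
\[
0\le z_t\le e^K(J+\tilde m_t),\qquad d\tilde m=e^{-\int_0^t\gamma}dm .
\]
The maximal inequality for the non-negative supermartingale $J+\tilde m$ gives the first claim.

Under the additional assumptions, the same bound gives $\E\int\mathsf D\le e^KJ$. After localisation, the Burkholder--Davis--Gundy inequality yields $\E\sup z\le e^KJ+C_K\E(\sup z\int(\mathsf D+h))^{1/2}$. Young's inequality concludes.
\end{proof}

\begin{lemma}\label{lem:prod}
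Let $s\in\{0,1,2\}$, $v\in H_1$, and let $\partial^\gamma$ be a horizontal derivative of order $j\le s+1$. Then
\begin{gather}
\|\Lambda^s(u(v)\cdot\nabla q)\|\lesssim\sum_{i=0}^s\|v\|_{(i+1/2)}\|q\|_{(s-i+1/2)},\label{bil}\\
\Big|\sum_k\Big((\partial^\gamma L_k^*L_kf,\partial^\gamma f)-\|\partial^\gamma L_kf\|^2\Big)\Big|\lesssim\|\Lambda^jf\|\,\|\Lambda^{j+1}f\|.\label{comm}
\end{gather}
Estimate \eqref{comm} also holds in $L^2(\Gamma_u)$.
\end{lemma}

\begin{proof}
Since $H^{1/2}(\mathbb T^2)\subset L^4$, we have
\[
\|u(v)\cdot\nabla q\|\le\|u(v)\|_{L^\infty_zL^4_H}\|\nabla q\|_{L^2_zL^4_H}\lesssim\|v\|_{(1/2)}\|q\|_{(1/2)},
\]
and Leibniz' rule gives \eqref{bil}. The summand in \eqref{comm} equals $([\partial^\gamma,L_k^*]L_kf,\partial^\gamma f)-(\partial^\gamma L_kf,[\partial^\gamma,L_k]f)$. Both commutators have order $j$, with coefficients bounded by $\|\phi_k\|_{W^{j,\infty}}$.
\end{proof}

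The total dissipation of the Navier--Stokes system is measured by
\[
D(\Psi)^2=\|\Psi\|_{1,\e}^2+\sum_k\|\bQ_\e N_k\Psi\|_\e^2 .
\]

\begin{lemma}\label{lem:proj}
The following hold with constants independent of $\e\le1$ and $\alpha\ge0$.
\begin{enumerate}
\item[(a)] For $s\in\{1,2\}$, $\ \|\bP_\e(0,f,0)\|_\e\lesssim\e^s\|\Lambda^{s-1}f\|$ and $\|\bP_\e(0,f,0)\|_{1,\e}\lesssim\e^s\|\Lambda^sf\|$.
\item[(b)] If $G\in H^1$ and $G^z=0$, then $\|\bP_\e G\|_{1,\e}\le\|G\|_{1,\e}$.
\item[(c)] For $\Psi\in\VV$ and any scalar functions $h_k$,
\[
\alpha\e\Big|\sum_k(M_k\Psi^z,h_k)\Big|\lesssim D(\Psi)\Big(\sum_k\|h_k\|^2+\e^2\|\nabla_Hh_k\|^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Psi=\bP_\e(0,f,0)$. Then $\|\Psi\|_\e\le\e\|f\|$, and also
\[
\|\Psi\|_\e^2=\e^2(f,\Psi^z)=\e^2(w^\dagger f,\Psi^H)\lesssim\e^2\|\Lambda f\|\|\Psi\|_\e .
\]
The same bounds apply to horizontal derivatives. Writing $(0,f,0)-\Psi=\nabla_\e q$ gives $\partial_z\Psi^H=-\e^2\nabla_H(f-\Psi^z)$, whose norm is at most $2\e^2\|\nabla_Hf\|$. Finally $\partial_z\Psi^z=-\nabla_H\cdot\Psi^H$.

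(b) Expand the horizontal velocity in the functions $e^{in\cdot x}\cos\frac{l\pi(z+1)}2$, and the vertical velocity in the corresponding sines. The projector leaves the tracer unchanged and acts orthogonally on each mode $(n,l)$. The squared norm $\|\cdot\|_{1,\e}^2$ weights that mode by $1+|n|^2+l^2\pi^2/4$.

(c) Let $q_k=\int_{-1}^zh_k\,dz'$. Since $\nabla_\e q_k$ is orthogonal to $\HH$,
\[
\alpha(M_k\Psi^z,h_k)=(\bQ_\e N_k\Psi,\nabla_\e q_k)_\e-(L_k\Psi^H,\nabla_Hq_k).
\]
Moreover $\|\nabla_\e q_k\|_\e\le\|\nabla_Hq_k\|+\e^{-1}\|h_k\|$ and $\|\nabla_Hq_k\|\le2\|\nabla_Hh_k\|$. Multiply by $\e$ and sum over $k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weak}}

We use the Galerkin and compactness scheme of \cite{FG,DHM}, as in \cite[Propositions 1 and 3]{DMM26}, with the eigenfunctions of $\mathcal A$. After a change of basis, the approximations converge almost surely in $C_w([0,T];\HH)$ and $L^2(0,T;\HH)$, and weakly in $L^2(\Omega\times(0,T);\VV)$. Only \eqref{EI} needs comment.

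The approximations satisfy \eqref{EI}, because the Galerkin projector decreases the It\^o correction. The time integrand in \eqref{EI} equals
\[
\mathfrak a_\e(X,X)+\tfrac12\sum_k\|\bQ_\e N_kX\|_\e^2+g(\theta,w)+\sum_k\Big((N_kX,\Phi_k)_\e-\tfrac12\|\Phi_k\|_\e^2\Big).
\]
The first two terms are convex and continuous on $\VV$. The others are continuous on $\HH$. The stochastic integrand is $\kappa_\e(M_kw,w)-(\Delta\phi_k,v)$. It is continuous on $\HH$ with values in $\ell^2$, since $(M_kw,w)=0$ when $\cC=I$.

Multiply the inequality by a bounded non-negative random variable, take expectations and use lower semicontinuity. This gives \eqref{EI} for each fixed $t$, and weak continuity extends it to all $t$. \qed

\subsection{Proof of Proposition \ref{prop:wp}}

We use the following special case of the local existence theorem and blow-up criterion of Agresti and Veraar \cite[Theorem 3.3]{AV}.

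\medskip\noindent\textbf{Theorem AV.} \emph{Let $\cV\subset\cH\subset\cV'$ be a Gelfand triple of Hilbert spaces. Let $A_0:\cV\to\cV'$ and $B_0:\cV\to\ell^2(\cH)$ be bounded linear maps such that, for some $c>0$,
\[
\langle A_0y,y\rangle-\tfrac12\|B_0y\|_{\ell^2(\cH)}^2\ge c\|y\|_\cV^2-C\|y\|_\cH^2 .
\]
Let $B$ be a bounded bilinear map from $[\cH,\cV]_{1/2}$ to $\cV'$, and let $G\in\ell^2(\cH)$. For each $y_0\in\cH$, the equation $dy+(A_0y+B(y,y))dt=\sum_k(B_0y+G)_k\,d\beta_k$ has a unique maximal solution in $C([0,\tau^*);\cH)\cap L^2_{loc}([0,\tau^*);\cV)$. Almost surely on $\{\tau^*<\infty\}$, $\sup_{[0,\tau^*)}\|y\|_\cH^2+\int_0^{\tau^*}\|y\|_\cV^2=\infty$.}

\medskip\noindent\emph{Step 1: Local solutions.} For (a), take $\cH=\Lambda^{-s}V$, $\cV=\Lambda^{-s}\mathcal D(A)$ and $\cV'=\Lambda^{-s}H$, with
\[
\|y\|_\cH^2=\sum_{|\gamma|\le s}\|(1+A)^{1/2}\partial^\gamma y\|^2 ,
\]
the derivatives being horizontal. For (b), replace $H_1$ by $H_1^\infty$. The bilinear bound is \eqref{bil}.

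The projectors $\bP$ and $\bP_H$ are contractions for the norm of $\cH$. Apply \eqref{comm} to $y$, to $\partial_zy$ and to the trace of $\theta$. It shows that the LU diffusion compensates the It\^o correction of the transport noise, up to $C\|y\|_\cH\|y\|_\cV$. By \eqref{wb} and \eqref{filt}, the remaining linear terms other than $A$ obey the same bound. This proves coercivity, and It\^o's formula gives
\begin{equation}\label{gen}
d\|y\|_\cH^2+c\|y\|_\cV^2dt\le C\big(1+\|y\|_\cH^2+\|\Lambda^s(u\cdot\nabla y)\|^2\big)dt+dm .
\end{equation}
Here and below, $m$ denotes a continuous local martingale. For $s=0$, \eqref{gen} also holds for $v$ alone, with $\|\theta\|_{H^1}^2$ added on the right.

For (c), add $\|w(v)\|_{(s+1)}$ to the norm of $\cV$. This only shrinks $[\cH,\cV]_{1/2}$ and enlarges $\cV'$. We have $w(Av)=-\Delta w(v)$, and $w(v)$ vanishes at $z=\pm1$. Hence the pairing of $\cB v$ with $v'$ is
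\[
\sum_{|\gamma|\le s}\big(\partial^\gamma(a\nabla_Hw(v)),\partial^\gamma\nabla_Hw(v')\big)_{H^1},
\]
which is bounded on $\cV$. For $v'=v$, ellipticity and interpolation bound it from below by $c\|w\|_{(s+1)}^2-C\|w\|_{(s-1)}^2$. Since $\|w\|_{(s-1)}\lesssim\|v\|_{(s)}$, this proves (c).

\medskip
We now prove (a), following \cite{CT,HK,AHHS}. We work on $[0,T\wedge\tau^*)$, and ``bounded'' means $\OP(1)$. Each bound comes from Lemma \ref{lem:G}. Put
\[
\mathfrak h=-v_s\cdot\nabla_Hv+gw^\dagger\theta+\mu\cB v,\qquad\mathfrak h_k=\kappa w^\dagger M_kw-\Delta\phi_k .
\]
By \eqref{wb} and \eqref{filt},
\[
\|\mathfrak h\|^2+\sum_k\|\mathfrak h_k\|_{H^1}^2\lesssim\ell:=1+\|y\|_{H^1}^2,\qquad\sum_k\|\mathfrak h_k\|^2\lesssim1+\|v\|^2 .
\]
Thus $d\|y\|^2+\|y\|_{H^1}^2dt\le C(1+\|y\|^2)dt+dm$, and $\int\ell$ is bounded.

\medskip\noindent\emph{Step 2: The baroclinic mode.} It satisfies
\[
d\tilde v+\Big[u\cdot\nabla\tilde v+\tilde v\cdot\nabla_H\bar v-\overline{\nabla_H\cdot(\tilde v\otimes\tilde v)}-\Delta\tilde v+\tfrac12\sum_kL_k^*L_k\tilde v+\tilde{\mathfrak h}\Big]dt+\sum_k(L_k\tilde v+\tilde{\mathfrak h}_k)d\beta_k=0 .
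\]
Let $G=|\tilde v|^2$ and $I=\||\tilde v||\nabla\tilde v|\|$, so that $\|G\|_{H^1}\lesssim I+\|G\|$. Apply It\^o's formula to $\frac14\|G\|^2$; this is justified by spectral approximation, since $H^1\subset L^6$.

The term $u\cdot\nabla\tilde v$ does not contribute, and the viscosity gives at least $I^2$. The LU diffusion cancels the part of the It\^o correction that is quadratic in $L_k\tilde v$. The rest of that correction is at most $\frac14I^2+C\|G\|\sum_k\|\mathfrak h_k\|_{L^4}^2$. By the Gagliardo--Nirenberg inequalities, the other terms satisfy
\begin{align*}
\int|\nabla_H\bar v||\tilde v|^4&\lesssim\|v\|_{H^1}\|G\|_{L^2_zL^4_H}^2\lesssim\|v\|_{H^1}\|G\|\|G\|_{H^1},\\
\int\overline{|\tilde v||\nabla_H\tilde v|}\,|\tilde v|^3&\lesssim\|\tilde v\|_{L^4}\|v\|_{H^1}\int_{-1}^1\|G\|_{L^6_H}^{3/2}dz\lesssim\|v\|_{H^1}\|G\|\|G\|_{H^1},\\
\int|\tilde{\mathfrak h}||\tilde v|^3&\le\|\mathfrak h\|\|G\|_{L^3}^{3/2}\lesssim\|\mathfrak h\|\big(1+\|G\|\|G\|_{H^1}\big).
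\end{align*}
Therefore $d\|G\|^2+I^2dt\le C\ell(1+\|G\|^2)dt+dm$, and $\int I^2$ is bounded.

\medskip\noindent\emph{Step 3: The barotropic mode and the shear.} Let $x=\|\nabla_H\bar v\|^2+\|\partial_zv\|^2$. We have $\overline{u\cdot\nabla v}=\bar v\cdot\nabla_H\bar v+\overline{\nabla_H\cdot(\tilde v\otimes\tilde v)}$. The first term is orthogonal to $\Delta_H\bar v$, and the second has norm $\lesssim I$. Also
\[
(u\cdot\nabla v,-\partial_z^2v)=\big(\partial_zv\cdot\nabla_Hv-(\nabla_H\cdot v)\partial_zv,\ \partial_zv\big).
\]
Split $\nabla_Hv=\nabla_H\bar v+\nabla_H\tilde v$. The first part contributes $\lesssim\|v\|_{H^1}\|\partial_zv\|\|\partial_zv\|_{H^1}$. The second contributes $\lesssim I\|\nabla\partial_zv\|$, after a horizontal integration by parts. Treating the noise by \eqref{comm}, we obtain
\[
dx+\big(\|\Delta_H\bar v\|^2+\|\nabla\partial_zv\|^2\big)dt\le C\big(\ell(1+x)+I^2\big)dt+dm .
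\]
Hence $\sup\|\partial_zv\|$ and $\int(\|\bar v\|_{H^2}^2+\|\partial_zv\|_{H^1}^2)$ are bounded.

\medskip\noindent\emph{Step 4: Conclusion.} Write $v\cdot\nabla_Hv=\tilde v\cdot\nabla_H\tilde v+\bar v\cdot\nabla_Hv+\tilde v\cdot\nabla_H\bar v$, and estimate $w\partial_zv$ as in Lemma \ref{lem:prod}. This gives
\[
\|u\cdot\nabla v\|^2\lesssim I^2+\|\bar v\|_{H^2}^2\|v\|_{H^1}^2+\|v\|_{H^1}\|v\|_{H^2}\|\partial_zv\|\|\partial_zv\|_{H^1}.
\]
So \eqref{gen} for $v$ bounds $\sup\|v\|_{H^1}^2+\int\|v\|_{H^2}^2$, and hence $\int\|v\|_{(1/2)}^4$.

By \eqref{bil}, the nonlinear term in \eqref{gen} is $\lesssim\|v\|_{(1/2)}^2\|y\|_\cH\|y\|_\cV$ when $s=0$. This bounds $\mathcal N_0$, and hence $\int\|y\|_{(1/2)}^4$. For $s=1,2$, \eqref{bil} and log-convexity bound the same term by $C\|y\|_{(1/2)}^2\|y\|_\cH\|y\|_\cV$. Lemma \ref{lem:G} gives the estimate on $\mathcal N_s$, and Theorem AV gives $\tau^*=\infty$.

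For (b), $v\cdot\nabla_Hv$ is orthogonal to $v$ and to $\Delta_Hv$ at each depth. With \eqref{comm}, the estimate for $\|\Lambda v\|^2$ therefore bounds $\int\|v\|_{(1)}^2$. Since $\|v\cdot\nabla_Hv\|^2\lesssim\|v\|_{(1)}^2\|v\|_{H^1}^2$, inequality \eqref{gen} bounds $v$ in $L^\infty H^1\cap L^2H^2$. The rest is as above. \qed

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

\subsection{A stability estimate uniform in $\alpha$}

Let $Y\in C([0,\tau];\VV)$ be adapted, with deterministic initial value. We say that $Y$ has \emph{residual} $(r,R)$, with $r\in\VV'$ and $R_k\in\HH$, if for all $\Psi\in\VV$
\begin{equation}\label{res}
d(Y,\Psi)_\e+\langle F(Y)-r,\Psi\rangle dt+\sum_k(N_kY-\Phi_k-R_k,\Psi)_\e\,d\beta_k=0 .
\end{equation}
With $y=(Y^H,Y^\theta)$, define
\[
\|r\|_*=\sup_{D(\Psi)\le1}\langle r,\Psi\rangle,\qquad\nR R^2=\sum_k\big(\|R_k\|_\e^2+\e^2\|\nabla_HR_k\|_\e^2\big),\qquad\Gamma(y)=1+\|y\|_{(1)}^2+\|y\|_{(1/2)}^4 .
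\]

\begin{lemma}\label{lem:stab}
Let $X$ be a martingale Leray--Hopf solution and $U=X-Y$. Assume that $\Gamma(y)$, $\|r\|_*^2$ and $\nR R^2$ are almost surely integrable on $[0,\tau]$. Then, with $C$ independent of $\e\le1$ and $\alpha\ge0$,
\[
\|U(t)\|_\e^2+\tfrac12\int_0^tD(U)^2\le\|U(0)\|_\e^2+C\int_0^t\big(\Gamma(y)\|U\|_\e^2+\|r\|_*^2+\nR R^2\big)+m_t ,
\]
where $dm=-2\sum_k\big(\kappa_\e(M_kU^z,U^z)+(R_k,U)_\e\big)d\beta_k$.
\end{lemma}

\begin{proof}
The drift of $X$ lies in $L^1_t\VV'$ and $Y\in C_t\VV$. The drift of $Y$ lies in $L^2_t\VV'$ and $X\in L^2_t\VV$. So It\^o's formula holds for $(X,Y)_\e$ and $\|Y\|_\e^2$: apply it to spectral projections of $\mathcal A$ and pass to the limit. Combining these two identities with \eqref{EI} gives
\[
\tfrac12\|U(t)\|_\e^2+\int_0^t\Big(\langle F(X)-F(Y)+r,U\rangle-\tfrac12\sum_k\|\bP_\e N_kU+R_k\|_\e^2\Big)\le\tfrac12\|U(0)\|_\e^2+\tfrac12m_t .
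\]
Expanding, and using $R_k\in\HH$, we find that the integrand equals
\begin{multline*}
\mathfrak a_\e(U,U)+\tfrac12\sum_k\|\bQ_\e N_kU\|_\e^2+(u(U^H)\cdot\nabla Y,U)_\e+g(U^\theta,U^z)\\
+\langle r,U\rangle-\sum_k(N_kU,R_k)_\e-\tfrac12\sum_k\|R_k\|_\e^2 .
\end{multline*}
By \eqref{wb}, $|(U^\theta,U^z)|\lesssim\|U\|_\e D(U)$. The vertical part of $(N_kU,R_k)_\e$ is $\alpha\e(M_kU^z,\e R_k^z)$. Lemma \ref{lem:proj}(c) therefore gives $|\sum_k(N_kU,R_k)_\e|\lesssim D(U)\nR R$.

For the trilinear term, let $(q,Q)$ be one of $(Y^H,U^H)$, $(\e Y^z,\e U^z)$ and $(Y^\theta,U^\theta)$. In each case,
\[
\|\nabla_Hq\|_{L^\infty_zL^2_H}\lesssim\|y\|_{(1)},\qquad\|\partial_zq\|_{L^2_zL^4_H}\lesssim\|y\|_{(1/2)},\qquad\|Q\|_{L^2_zL^4_H}^2\lesssim\|U\|_\e\|U\|_{1,\e}.
\]
Also $\|U^z\|_{L^\infty_zL^2_H}\lesssim\|U\|_{1,\e}$. Hölder's inequality gives
\begin{equation}\label{tri}
|(u(U^H)\cdot\nabla Y,U)_\e|\lesssim\|y\|_{(1)}\|U\|_\e\|U\|_{1,\e}+\|y\|_{(1/2)}\|U\|_\e^{1/2}\|U\|_{1,\e}^{3/2}.
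\end{equation}
Young's inequality concludes.
\end{proof}

\subsection{Error estimates}

\emph{Step 1: Residual of the primitive equations.} Let $y$ solve (PE$_{\mu,\kappa}$) with $s\ge1$, and let $Y=(v,w,\theta)$ with $w=w(v)$. Then $Y$ is continuous in $\VV$, and $dw+w(\mathfrak f)dt+\sum_kw(\mathfrak g_k)d\beta_k=0$. Comparing \eqref{fg} with the definitions of $F$ and $N_k$, we see that \eqref{res} holds with
\begin{equation}\label{resPE}
\begin{aligned}
\langle r,\Psi\rangle&=(f,\Psi^z),& f&=\e^2f^0+(\mu_\e-\mu)\sum_kM_k^*M_kw,\\
R_k&=\e^{-2}\bP_\e(0,f_k,0),& f_k&=\e^2f_k^0+(\kappa_\e-\kappa)M_kw,
\end{aligned}
\end{equation}
where $f^0=(u-u_s)\cdot\nabla w-\Delta w-w(\mathfrak f)$ and $f_k^0=-w(\mathfrak g_k)$.

In case (a), inequalities \eqref{wb}, \eqref{filt} and \eqref{bil} give, for $s=1,2$,
\begin{equation}\label{Xi}
\|\Lambda^{s-1}f^0\|^2+\sum_k\|\Lambda^sf_k^0\|^2\lesssim\Xi_s:=1+\|\Lambda^sy\|_{H^2}^2+\|y\|_{(1/2)}^2\|y\|_{(s+1/2)}^2 .
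\end{equation}
With or without filter, $\|\sum_kM_k^*M_kw\|^2+\sum_k\|\Lambda M_kw\|^2\lesssim\|\Lambda^3v\|^2\lesssim\Xi_1$.

Since $\|\Psi^z\|\lesssim D(\Psi)$, we have $\|r\|_*\lesssim\|f\|$. Apply Lemma \ref{lem:proj}(a) to $f_k$ with $s=2$ and to $\nabla_Hf_k$ with $s=1$. This gives $\nR R^2\lesssim\sum_k\|\Lambda f_k\|^2$. Hence
\begin{equation}\label{resbound}
\|r\|_*^2+\nR R^2\lesssim\rho_2^2\,\Xi_1 .
\end{equation}
In case (c), $f^0$ contains the term $\mu w(\cB v)$, whose norm is $\lesssim\|w\|_{(3)}$. So \eqref{resbound} holds with $\|w\|_{(3)}^2$ added to $\Xi_1$.

\medskip\noindent\emph{Step 2: Proof of (i).} We have $U(0)=0$. On $[0,T\wedge\tau_\delta]$, the integrals of $\Gamma(y)$ and $\Xi_1$ are bounded by a deterministic constant. The term $(M_kU^z,U^z)$ vanishes if $\cC=I$. In the filtered case,
\[
\kappa_\e^2\sum_k(M_kU^z,U^z)^2\lesssim(\alpha\e)^2\|U^z\|^2\|\e U^z\|^2\lesssim L^2D(U)^2\|U\|_\e^2 .
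\]
Thus the second part of Lemma \ref{lem:G} applies to the inequality of Lemma \ref{lem:stab}, with $J=C_\delta\rho_2^2$. This proves the bound in expectation. The bound in probability follows from it and Proposition \ref{prop:wp}(a).

\medskip\noindent\emph{Step 3: Proof of (ii).} Let $y_0^n$ be the truncation of $y_0$ to horizontal frequencies at most $n$. Let $y^n$ be the corresponding solution of (PE$_{\mu,\kappa}$), with triple $Y^n$. We have
\[
\|y_0-y_0^n\|\lesssim n^{-1},\qquad\|y_0^n\|_{H^1}\le\|y_0\|_{H^1},\qquad\|y_0^n\|_{(1)}\lesssim n .
\]
By Proposition \ref{prop:wp}(a) and the Cauchy--Schwarz inequality, $\int_0^T\Gamma(y^n)=\OP(1)$ and $\int_0^T\Xi_1(y^n)=\OP(n^2)$. Also $\|X_\e(0)-Y^n(0)\|_\e^2\lesssim n^{-2}+\e^2$. By \eqref{resbound} and Lemmas \ref{lem:stab} and \ref{lem:G}, the squared energy norm of $X_\e-Y^n$ is $\OP(n^{-2}+\e^2+\rho_2^2n^2)$.

For $\hat y=y-y^n$, It\^o's formula, \eqref{filt} and \eqref{tri} with $\e=0$ give
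\[
d\|\hat y\|^2+\|\hat y\|_{H^1}^2dt\le C\Gamma(y)\|\hat y\|^2dt+dm .
\]
So the squared energy norm of $\hat y$ is $\OP(n^{-2})$. That of $\e w(\hat v)$ is $\OP(\e^2)$, because $\mathcal N_0$ is bounded for $y$ and $y^n$. Since $\e^2\le\rho_2\lesssim1$, the choice $n=\lceil\rho_2^{-1/2}\rceil$ proves (ii). \qed

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

\emph{Step 1: Uniform coercivity.} Write $N_k\Psi=N_k^0\Psi+(0,\alpha M_k\Psi^z,0)$. Let $F^{\rm lin}$ be $F$ without its quadratic term. By Lemma \ref{lem:proj}(a) and \eqref{filt},
\[
\sum_k\|\bP_\e(0,\alpha M_k\Psi^z,0)\|_{1,\e}^2\lesssim\kappa_\e^2\|\Lambda\Psi^H\|^2\lesssim\|\Psi\|_{1,\e}^2 .
\]
With Lemma \ref{lem:proj}(b), this gives
\[
\sum_k\|\bP_\e N_k\Psi\|_{1,\e}^2\le\sum_k\|N_k^0\Psi\|_{1,\e}^2+C\|\Psi\|_{1,\e}\|\Psi\|_{2,\e}.
\]
In $\langle F^{\rm lin}\Psi,\Psi'\rangle$, the vertical LU diffusion is $\mu_\e(\cB\Psi^H,\Psi'^H)$ and the buoyancy is $g(w^\dagger\Psi^\theta,\Psi'^H)$. These terms and the It\^o--Stokes term are $\lesssim\|\Psi\|_{1,\e}\|\Psi'\|_\e$. Applying \eqref{comm} to the remaining LU diffusion, we obtain
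\begin{equation}\label{coer}
2\langle F^{\rm lin}\Psi,(1+\mathcal A)\Psi\rangle-\sum_k\|\bP_\e N_k\Psi\|_{1,\e}^2\ge\|\Psi\|_{2,\e}^2-C\|\Psi\|_{1,\e}^2 ,
\end{equation}
uniformly for $\alpha\e\le L$. By \eqref{coer} and \eqref{bil}, Theorem AV applies to the triple $\mathcal D(\mathcal A)\subset\VV\subset\HH$. It yields the maximal solution $X_\e$.

\medskip\noindent\emph{Step 2: The error.} Since $s\ge1$, $Y\in C_t\VV\cap L^2_t\mathcal D(\mathcal A)$. In \eqref{resPE}, $r$ is represented by $\e^{-2}\bP_\e(0,f,0)\in\HH$. Use Lemma \ref{lem:proj}(a) with exponent $s$ for $f^0$ and $f_k^0$, and with exponent $2$ for the filtered terms. By \eqref{Xi} and \eqref{filt},
\[
\|r\|_\e^2+\sum_k\|R_k\|_{1,\e}^2\lesssim\rho_s^2\,\Xi_s .
\]
Let $U=X_\e-Y$. Applying \eqref{bil} to each component gives
\[
\big\|u(U^H)\cdot\nabla(U+Y)+u(v)\cdot\nabla U\big\|_\e\lesssim\|U\|_{1,\e}\|U\|_{2,\e}+\|y\|_{(3/2)}\|U\|_{1,\e}^{1/2}\|U\|_{2,\e}^{1/2}.
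\]
It\^o's formula for $\|U\|_{1,\e}^2$, \eqref{coer} and Young's inequality now yield
\[
d\|U\|_{1,\e}^2+\tfrac12\|U\|_{2,\e}^2dt\le C_1\Big(\|U\|_{1,\e}\|U\|_{2,\e}^2+(1+\|y\|_{(3/2)}^4)\|U\|_{1,\e}^2+\rho_s^2\Xi_s\Big)dt+dm ,
\]
with $d\langle m\rangle\lesssim\|U\|_{1,\e}^2(\|U\|_{2,\e}^2+\rho_s^2\Xi_s)dt$.

Let $\check\tau=\tau_\e\wedge\inf\{t<\tau_\e:\|U(t)\|_{1,\e}\ge1/(4C_1)\}$. Before $\check\tau$, the cubic term is absorbed on the left. Before $T\wedge\tau_\delta$, the integrals of $\|y\|_{(3/2)}^4$ and $\Xi_s$ are bounded by a constant. Lemma \ref{lem:G} gives
\[
\E\,\cE^1(T\wedge\tau_\delta\wedge\check\tau)\le C_\delta\rho_s^2 .
\]
On $\{\check\tau\le T\wedge\tau_\delta\}$ we have $\cE^1(\check\tau)\ge(4C_1)^{-2}$, by continuity if $\check\tau<\tau_\e$ and by the blow-up criterion otherwise. Markov's inequality bounds the probability of this event. For the last assertion, take $(\mu,\kappa)=(\mu_\e,\kappa_\e)$, and let $\e\to0$ and then $\delta\to\infty$. \qed

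\section{Proof of Theorem \ref{T3}}\label{sec:T3}

By pathwise uniqueness, the solution $y=(v,\theta)$ of (L) is the same measurable function of $(\beta_k)$ on every stochastic basis. So the law of $(y,(\beta_k))$ does not depend on $\e$.

\medskip\noindent\emph{Step 1: A basis of divergent modes.} We claim that $H_1\ominus H_1^\infty$ has an orthonormal basis $(e_j)$ with
\[
\cB e_j=b_je_j,\qquad b_j>0,\qquad\|e_j\|_{(2)}<\infty .
\]
In the filtered case, $\cB$ is symmetric and non-negative, and it maps $H_1$ into $H^1$ by \eqref{wb} and \eqref{filt}. It is therefore compact, with kernel $H_1^\infty$. Using \eqref{filt} with $j=0$ and then $j=1$ gives the regularity of its eigenfunctions.

In the unfiltered case, take the fields $\nabla_H\Delta_H^{-1}f\,\cos\frac{l\pi(z+1)}2$ with $l\ge1$, suitably normalised. Here $f$ runs over the zero-mean eigenfunctions of $-\nabla_H\cdot(a\nabla_Hf)=b(-\Delta_H)^{-1}f$. These form an orthogonal basis of $\dot H^{-1}(\mathbb T^2)$, and lie in $H^2$ by ellipticity. This proves the claim.

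Define
\[
E_j=\bP_\e(e_j,0,0)=(e_j,w(e_j),0)-E_j',\qquad E_j'=\bP_\e(0,w(e_j),0).
\]
Applying Lemma \ref{lem:proj}(a) to $\Lambda w(e_j)$ gives constants $C_j$, independent of $\e$, such that
\begin{equation}\label{Ej}
\|E_j\|_{(1)}\le C_j,\qquad\|\Lambda E_j'^z\|+\e\|\Lambda^2E_j'^z\|\le C_j\e .
\end{equation}
Moreover $\bP_HE_j^H=0$, and $(E_j,\Psi)_\e=(e_j,\Psi^H)$ for $\Psi\in\HH$.

\medskip\noindent\emph{Step 2: The corrector.} Put
\[
p=(\bP-\bP_H)\Big[(v-v_s)\cdot\nabla_Hv+\tfrac12\sum_kL_k^*L_kv\Big]+gw^\dagger\theta,\qquad q_k=(\bP-\bP_H)L_kv .
\]
These fields belong to $H_1\ominus H_1^\infty$. By Proposition \ref{prop:wp}(b), $\|p\|^2$ and $\sum_k\|\Lambda q_k\|^2$ are almost surely integrable on $[0,T]$. The triple $Y^0$ satisfies \eqref{res} with $\langle r,\Psi\rangle=(p,\Psi^H)$ and $R_k=\bP_\e(q_k,0,0)$. This residual is not small, so we correct it.

Fix $n$, and let $\Pi_n$ be the orthogonal projector onto the span of $e_1,\dots,e_n$. For $j\le n$, solve
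\[
d\zeta_j+\mu_\e b_j\zeta_j\,dt+dS_j=0,\qquad\zeta_j(0)=(v_0,e_j),
\]
where $S_j(t)=\int_0^t(p,e_j)+\sum_k\int_0^t(q_k,e_j)\,d\beta_k$. For fixed $n$, It\^o's formula and Lemma \ref{lem:G} give
\begin{equation}\label{zeta}
\sup_{[0,T]}|\zeta|^2+\mu_\e\int_0^T|\zeta|^2=\OP(1).
\end{equation}
As $\mu_\e\to\infty$, it follows that $\int_0^T(|\zeta|^2+|\zeta|^4)\to0$ in probability. With $\nu=\mu_\e b_j$, we also have
\[
\zeta_j(t)=e^{-\nu t}\big(\zeta_j(0)-S_j(t)\big)-\nu\int_0^te^{-\nu(t-t')}\big(S_j(t)-S_j(t')\big)dt' .
\]
Since $S_j$ is uniformly continuous and $S_j(0)=0$, $\sup_{[t_0,T]}|\zeta|\to0$ in probability. We may take $t_0=0$ when $v_0\in H_1^\infty$, for then $\zeta(0)=0$.

\medskip\noindent\emph{Step 3: The corrected residual.} Let $Z=\sum_{j\le n}\zeta_jE_j$ and $Y=Y^0+Z$. For $\Psi\in\VV$,
\[
b_j(E_j,\Psi)_\e=(\cB e_j,\Psi^H)=\sum_k(M_kw(e_j),M_k\Psi^z).
\]
Thus the damping of $\zeta$ cancels the large term $\mu_\e\sum_k(M_kZ^z,M_k\Psi^z)$ in $F(Y)$, up to the contribution of $E_j'$. Precisely, $Y$ satisfies \eqref{res} with
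\begin{align*}
\langle r,\Psi\rangle&=((I-\Pi_n)p,\Psi^H)+\langle r_1,\Psi\rangle+\alpha\e\sum_k(h_k,M_k\Psi^z),\\
R_k&=\bP_\e((I-\Pi_n)q_k,0,0)+\bP_\e N_kZ,
\end{align*}
where $h_k=-\frac12\alpha\e\sum_{j\le n}\zeta_jM_kE_j'^z$ and
\[
\langle r_1,\Psi\rangle=\mathfrak a_\e(Z,\Psi)+\tfrac12\sum_k(L_kZ^H,L_k\Psi^H)+\big(u(Z^H)\cdot\nabla Y+(v-v_s)\cdot\nabla_HZ,\Psi\big)_\e .
\]
By \eqref{Ej}, \eqref{bil} and Lemma \ref{lem:proj}(a),
\begin{gather*}
\|r_1\|_*\le C_n|\zeta|\big(1+|\zeta|+\|y\|_{(1/2)}\big),\qquad
\sum_k\big(\|h_k\|^2+\e^2\|\nabla_Hh_k\|^2\big)\le C_n\e^2\mu_\e|\zeta|^2,\\
\nR{(\bP_\e N_kZ)_k}^2\le C_n(1+\kappa_\e^2)|\zeta|^2=C_n(1+2\e^2\mu_\e)|\zeta|^2 .
\end{gather*}
By \eqref{zeta}, the time integrals of $\|r_1\|_*^2$ and of the last two quantities tend to zero in probability. Lemma \ref{lem:proj}(c) converts the bound on $h_k$ into a bound in $\|\cdot\|_*$.

The initial error is
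\[
U(0)=X_\e(0)-Y(0)=\bP_\e\big((I-\bP_H-\Pi_n)v_0,\,w(v_0),\,0\big).
\]
Write $o_{\PP}(1)$ for quantities that tend to zero in probability as $\e\to0$ with $n$ fixed. We have shown that
\[
\|U(0)\|_\e^2+\int_0^T\big(\|r\|_*^2+\nR R^2\big)\le C\xi_n+o_{\PP}(1),\qquad
\int_0^T\Gamma(Y^H,Y^\theta)\le C\int_0^T\Gamma(y)+o_{\PP}(1),
\]
where $C$ does not depend on $n$ and
\[
\xi_n=\|(I-\bP_H-\Pi_n)v_0\|^2+\int_0^T\Big(\|(I-\Pi_n)p\|^2+\sum_k\|(I-\Pi_n)q_k\|^2\Big).
\]
By dominated convergence, $\xi_n\to0$ almost surely.

\medskip\noindent\emph{Step 4: Conclusion.} Let $U=X_\e-Y$ and $\mathcal X_n=\sup_{[0,T]}\|U\|_\e^2+\int_0^T\|U\|_{1,\e}^2$. Lemmas \ref{lem:stab} and \ref{lem:G} give, for all $K,J,\eta>0$,
\[
\limsup_{\e\to0}\PP(\mathcal X_n>\eta)\le\frac{Ce^KJ}\eta+\PP\Big(C\int_0^T\Gamma(y)>K\Big)+\PP(C\xi_n>J).
\]
Choose $K$ large, then $J$ small, then $n$ large. The right-hand side becomes arbitrarily small. Finally, $X_\e-Y^0=U+Z$, with $\bP_HZ^H=0$, $Z^\theta=0$ and $\|Z\|_{1,\e}\le C_n|\zeta|$. The theorem follows from Step 2. \qed

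\section{Proof of Proposition \ref{prop:opt}}\label{sec:opt}

Take $\phi_1=(1,0)$, $\phi_2=(0,1)$ and $\phi_k=0$ otherwise. Let $\cC$ be the horizontal Fourier multiplier $\min(1,|n|^{-3})$; the computation is the same for $\cC=I$. We look for solutions with $\theta=0$ and
\[
u=(\partial_z\psi,\,0,\,-\partial_{x_1}\psi),\qquad\psi=\operatorname{Re}\big(\mathsf A(t)e^{ix_1}\big)\sin\pi z,\qquad\mathsf A(0)=1 .
\]
The boundary conditions hold. The weighted vorticity $\partial_zv_1-\e^2\partial_{x_1}w$ equals $-(\pi^2+\e^2)\psi$, so the convective term is a gradient. Taking the curl, (SNS) reduces to
\[
d\mathsf A+(1+\pi^2+b)\mathsf A\,dt+ic\,\mathsf A\,d\beta_1=0,\qquad b=b_\e:=\frac{\pi^2/2+\mu_\e}{\pi^2+\e^2},\quad c=c_\e:=\frac{\pi^2+\kappa_\e}{\pi^2+\e^2}.
\]
The system (PE$_{\mu,\kappa}$) reduces to the same equation with $b=\frac12+\mu/\pi^2$ and $c=1+\kappa/\pi^2$. In both cases,
\[
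\mathsf A(t)=\exp\big(-(1+\pi^2+b-\tfrac12c^2)t-ic\beta_1(t)\big).
\]
The error $\|v_\e(t)-v(t)\|$ is a fixed multiple of $|\mathsf A_\e(t)-\mathsf A(t)|$. For bounded $\alpha\e$, both amplitudes have modulus bounded below.

For $(\mu,\kappa)=(0,0)$,
\[
\frac{|\mathsf A_\e(t)|}{|\mathsf A(t)|}=\exp\Big(-\frac{\pi^2\e^2(\alpha-1)^2\,t}{2(\pi^2+\e^2)^2}\Big).
\]
This gives a lower bound of order $\alpha^2\e^2$. It also shows that convergence to (PE$_{0,0}$) forces $\alpha\e\to0$. The converse is Theorem \ref{T1}.

For the other two models, the phases differ by $(c_\e-c)\beta_1(t)$, where
\[
c_\e-c=\frac{(\alpha-1)\e^2}{\pi^2+\e^2}\quad\text{if }\kappa=0,\qquad
c_\e-c=-\frac{\e^2(\pi^2+\kappa_\e)}{\pi^2(\pi^2+\e^2)}\quad\text{if }\kappa=\kappa_\e .
\]
These quantities tend to zero and have exact orders $\alpha\e^2$ and $\e^2$, which are the respective orders of $\rho_2$. Since $\beta_1(t)\ne0$ almost surely, the proposition follows. \qed

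\begin{thebibliography}{99}
\bibitem{AHHS} A. Agresti, M. Hieber, A. Hussein, M. Saal, The stochastic primitive equations with transport noise and turbulent pressure, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024); arXiv:2109.09561.
\bibitem{AV} A. Agresti, M. Veraar, The critical variational setting for stochastic evolution equations, \emph{Probab. Theory Related Fields} 188 (2024); arXiv:2206.00230.
\bibitem{AG} P. Azérad, F. Guillén, Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics, \emph{SIAM J. Math. Anal.} 33 (2001), 847--859.
\bibitem{CT} C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, \emph{Ann. of Math.} 166 (2007), 245--267.
\bibitem{DHM} A. Debussche, B. Hug, É. Mémin, A consistent stochastic large-scale representation of the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 25 (2023), 19.
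\bibitem{DMM25} A. Debussche, É. Mémin, A. Moneyron, Stochastic interpretations of the oceanic primitive equations with relaxed hydrostatic assumptions, arXiv:2502.14946.
\bibitem{DMM26} A. Debussche, É. Mémin, A. Moneyron, Interpretation of stochastic primitive equations with relaxed hydrostatic assumption as a higher order approximation of 3D stochastic Navier--Stokes, arXiv:2602.04422.
\bibitem{EM} P. Embid, A. Majda, Low Froude number limiting dynamics for stably stratified flow with small or finite Rossby numbers, \emph{Geophys. Astrophys. Fluid Dyn.} 87 (1998).
\bibitem{FG} F. Flandoli, D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995), 367--391.
\bibitem{FGHHKW} K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara, M. Wrona, The three limits of the hydrostatic approximation, arXiv:2312.03418.
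\bibitem{GHZ} N. Glatt-Holtz, M. Ziane, Strong pathwise solutions of the stochastic Navier--Stokes system, \emph{Adv. Differential Equations} 14 (2009), 567--600.
\bibitem{HK} M. Hieber, T. Kashiwabara, Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces, \emph{Arch. Ration. Mech. Anal.} 221 (2016).
\bibitem{LT} J. Li, E. S. Titi, The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation, \emph{J. Math. Pures Appl.} 124 (2019), 30--58.
\bibitem{Mem} É. Mémin, Fluid flow dynamics under location uncertainty, \emph{Geophys. Astrophys. Fluid Dyn.} 108 (2014), 119--146.
\bibitem{PZ} X. Pu, W. Zhou, Rigorous derivation of the full primitive equations by the scaled Boussinesq equations with rotation, arXiv:2105.10621.
\bibitem{Sch} M. Scheutzow, A stochastic Gronwall lemma, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 16 (2013).
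\bibitem{Scr} S. Scrobogna, Global existence and convergence for non-dimensionalized incompressible Navier--Stokes equations in low Froude number regime, arXiv:1702.07564.
\end{thebibliography}

\end{document}
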